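\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\tE}{\tilde{\mathscr{E}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\pd}{\partial}

\begin{document}

\title[B\"acklund classification of symmetry reductions]{B\"acklund
classification of symmetry reductions of Lax integrable $3$-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baran, Krasil'shchik, Morozov and Voj\v{c}\'ak listed the $2$-dimensional
symmetry reductions of the universal hierarchy, rdDym, Veronese web and Pavlov
equations. We prove that the hyperbolic equations of this list form exactly
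three classes under B\"acklund transformations of arbitrary finite rank. The
classes are represented by (1) the wave equation; (2) the equation
$w_{st}=w_sw_t^2$; (3) the Gibbons--Tsarev equation. Of the eight reductions
that were left unidentified, five are solved in terms of one Abel equation and
three are transformed explicitly to the Gibbons--Tsarev equation. None of the
eight can be transformed to a linear hyperbolic equation.
\end{abstract}

\keywords{Symmetry reductions, coverings, B\"acklund transformations,
Gibbons--Tsarev equation, L\"owner equation}
\subjclass[2010]{35B06, 37K35, 58J72}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with the $2$-dimensional symmetry reductions of
\begin{itemize}
\item the \emph{universal hierarchy equation} $u_{yy}=u_zu_{xy}-u_yu_{xz}$;
\item the \emph{rdDym equation} $u_{ty}=u_xu_{xy}-u_yu_{xx}$;
\item the \emph{Veronese web equation} $u_{ty}=u_tu_{xy}-u_yu_{tx}$;
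\item \emph{Pavlov's equation} $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$.
\end{itemize}
The reductions were listed by Baran, Krasil'shchik, Morozov and Voj\v{c}\'ak
in~\cite{BKMV1}. Most of them were solved, linearized or brought to a Riccati
equation there. The other ten, called `nontrivial', are shown in
Table~\ref{tab:ten} in a uniform notation\footnote{Two misprints
of~\cite{BKMV1}, in (G2) and (G3), are corrected. The corrected equations agree
with~\cite{BKMV2}, up to $y\mapsto-y$ in (G3).}. Two of the ten were identified
in~\cite{BKMV1}: (E) is the Liouville equation and (G1) is the Gibbons--Tsarev
equation.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
&Equation&Reduction of\\\hline
(E)&$uu_{xy}-u_xu_y=2u$&universal hierarchy\\\hline
(A1)&$(x+u_x)u_{xy}=u_y(u_{xx}+2)$&rdDym\\
(A2)&$u_{xx}=u_xu_y-uu_{xy}$&universal hierarchy\\
(A3)&$(1+xu_y)u_{xx}-xu_xu_{xy}+u_xu_y=0$&universal hierarchy\\
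(A4)&$u_{xy}=4uu_x-xu_x^2+2xuu_{xx}$&rdDym\\
(A5)&$u_{xy}=(4x^2-3u)u_{xx}-6xu_x+u_x^2+6u$&Pavlov\\\hline
(G1)&$u_{xx}=(x+u_x)u_{yy}-u_yu_{xy}-2$&Pavlov\\
(G2)&$u_{xx}=(x-u_y)u_{xy}+(2y+u_x)u_{yy}-u_y$&Pavlov\\
(G3)&$u_{yy}+(x+u_x)u_{xy}=u_y(u_{xx}+2)$&rdDym\\
(G4)&$u_yu_{xy}-u_xu_{yy}=e^yu_{xx}$&universal hierarchy
\end{tabular}\smallskip
\caption{The ten `nontrivial' equations of~\cite{BKMV1}}\label{tab:ten}
\end{table}

Later work concerned (G1)--(G4). In~\cite{BKMV2} these equations were given
rational coverings and were shown, by comparing local symmetries and
cosymmetries, to be pairwise inequivalent under contact transformations. Their
algebras of nonlocal symmetries contain the Witt algebra,
see~\cite{HKMV1,HKMV2,BBKM}. Equations (A1)--(A5) were left for future research
in~\cite{BKMV2}, and we know of no later treatment of them.

We classify the list up to B\"acklund transformations of finite rank, as defined
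in Section~\ref{sec:prelim}. Three entries of the list are linear ordinary
differential equations and are omitted. Every other entry is considered in the
domain where it is hyperbolic.

\begin{theorem}\label{thm:main}
The hyperbolic reductions listed in~\cite{BKMV1} form three classes:
\begin{itemize}
\item \textup{(E)} and all the reductions not shown in Table~\ref{tab:ten} are
B\"acklund equivalent to the wave equation;
\item \textup{(A1)--(A5)} are B\"acklund equivalent to $w_{st}=w_sw_t^2$;
\item \textup{(G1)--(G4)} are B\"acklund equivalent to the Gibbons--Tsarev
equation.
\end{itemize}
Two reductions are B\"acklund equivalent if and only if they lie in the same
class. No equation of the last two classes is B\"acklund equivalent to a linear
hyperbolic equation of second order.
\end{theorem}

All the transformations are explicit. In particular, they give the general
solutions of (A1)--(A5), see Theorem~\ref{thm:general}, and show that (A2) and
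(A3) are point equivalent.

The closest earlier result is that of Morozov and Pavlov~\cite{MP}, who linked
the four $3$-dimensional equations by eliminating~$u$ from their Lax pairs. We
use the same device in Section~\ref{sec:GT-trans}. Their coverings have infinite
rank, and reductions are not considered in~\cite{MP}. The idea that one
Gibbons--Tsarev system serves several hydrodynamic chains, connected by Miura
and reciprocal transformations, appears in Pavlov's papers~\cite{Pav1,Pav2}.
Existence of B\"acklund transformations of rank one or two between
Monge--Amp\`ere equations is studied in~\cite{CI,Hu1,Hu2}. Our non-existence
results, Theorems~\ref{thm:L} and~\ref{thm:GT}, need no bound on the rank or on
the order of the transformation.

Section~\ref{sec:prelim} contains definitions and two lemmas.
Sections~\ref{sec:wave}--\ref{sec:GT} treat one class each. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:summary}.

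\section{Preliminaries}\label{sec:prelim}

\subsection{Coverings}
We use the language of~\cite{KV}. An equation~$\E$ is identified with its
infinite prolongation. Everything is smooth and local. In particular, after
shrinking the domain, a given function depends on finitely many coordinates.

A \emph{covering of rank}~$n$ over~$\E$ is a nonempty open subset~$\tE$ of
$\E\times\mathbb{R}^n$ with commuting lifts
\[
D_x+\sum_{i=1}^n A^i\frac{\pd}{\pd z^i},\qquad
D_y+\sum_{i=1}^n B^i\frac{\pd}{\pd z^i}
\]
of the total derivatives. The lifts are again denoted by $D_x$, $D_y$; they span
the \emph{Cartan distribution}. From now on the rank is always finite, and $n=0$
is allowed. A function on~$\tE$ has \emph{order}~$\le k$ if it involves no
derivatives of the unknown of order greater than~$k$. Vector fields act on forms
by the Lie derivative. If a $1$-form~$\omega$ annihilates the Cartan distribution
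and a field~$D$ lies in it, then $(fD)\omega=f\,D\omega$ for any function~$f$.

Two equations are \emph{B\"acklund equivalent} if a covering over the first is
mapped onto a covering over the second by a diffeomorphism that preserves the
Cartan distribution. The independent variables need not be preserved. Two such
transformations whose domains meet in a common equation are composed by taking
the fibre product over it.

Our transformations are given by two first-order relations on a surface
in~$\mathbb{R}^4$. Suppose that the relations can be solved for the differential
of one coordinate, and that the compatibility condition is an equation~$\E$ in
the other three coordinates. Then they define a covering of rank one over~$\E$.

\subsection{Characteristics}
Consider a quasilinear equation
\begin{equation}\label{eq:quasi}
\alpha u_{xx}+\beta u_{xy}+\gamma u_{yy}=\delta
\end{equation}
with coefficients of order~$\le1$ and with nonzero symbol
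$\sigma=\alpha\xi^2+\beta\xi\eta+\gamma\eta^2$. A field $l_1D_x+l_2D_y$ is
\emph{characteristic} if $l_1\xi+l_2\eta$ divides~$\sigma$ at every point.

\begin{lemma}\label{lem:char}
If~$\tE$ covers both~\eqref{eq:quasi} and an equation
$v_{ab}=F(a,b,v,v_a,v_b)$, then $D_a$ and $D_b$ are characteristic
for~\eqref{eq:quasi}.
\end{lemma}

\begin{proof}
Write $D_b=l_1D_x+l_2D_y$ and suppose that $l=l_1\xi+l_2\eta$ does not
divide~$\sigma$ at some point. Let $k_0\ge2$ bound the orders of $l_1$, $l_2$,
$A^i$, $B^i$. Let~$T_k$ be the span, at this point, of the differentials of
functions of order~$\le k$. For $k\ge k_0$, the quotient $T_k/T_{k-1}$ is the
component of degree~$k$ in $\mathbb{R}[\xi,\eta]/(\sigma)$, and $D_b$ induces
multiplication by~$l$ on these quotients. They are two-dimensional and~$l$ is
not a zero divisor, so the multiplication is bijective. Hence the differentials
of the functions~$D_b^jf$, where $j\ge0$ and~$f$ runs over the finitely many
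coordinates of order~$\le k_0$, span the whole cotangent space.

Now use the coordinates of the second covering: $a$, $b$, $v$, $D_a^iv$,
$D_b^iv$ and the fibre coordinates. For large~$N$, the functions independent of
all $D_a^iv$ with $i>N$ form a $D_b$-invariant algebra that contains every~$f$
above. So $d(D_a^{N+1}v)$ is not in the span, a contradiction. The same argument
applies to~$D_a$.
\end{proof}

\subsection{A sequence of polynomials}
On polynomials in $m,q_1,q_2,\dots$ introduce the operators
\[
\pd=m^2\frac{\pd}{\pd m},\qquad
\nabla=\sum_{i\ge1}q_{i+1}\frac{\pd}{\pd q_i}+(m-q_1)\pd-m^2.
\]
Below we substitute $m=1/(q-\lambda)$, and then $\pd=\pd/\pd\lambda$. Put
\[
f_0=m^2,\qquad f_k=\nabla f_{k-1},\qquad
g_k=f_0\,\pd f_k-f_k\,\pd f_0,\qquad k\ge1.
\]

\begin{lemma}\label{lem:wr}
If $F_0,\dots,F_{M-1}$ are distinct members of the family
$f_0,f_1,\dots,g_1,g_2,\dots$, then $\det(\pd^jF_i)_{0\le i,j<M}$ is a nonzero
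polynomial.
\end{lemma}

\begin{proof}
Since $\nabla m^d=(d-1)m^{d+2}-d\,q_1m^{d+1}$, the leading terms of $f_k$
and~$g_k$ in~$m$ are $(2k-1)!!\,m^{2k+2}$ and $2k(2k-1)!!\,m^{2k+5}$. Thus
the~$F_i$ have distinct degrees~$d_i$ and nonzero constant leading coefficients.
Further, $\pd^jm^d=d(d+1)\cdots(d+j-1)\,m^{d+j}$. So the coefficient of the
highest possible power of~$m$ in the determinant is a nonzero multiple of the
Vandermonde determinant of the~$d_i$.
\end{proof}

\section{The wave equation}\label{sec:wave}

The first model is $v_{xy}=0$. The transformations in this section are classical
and are recorded to make the classification complete. Where~$\Phi$ appears, the
notation is that of the summary table in~\cite{BKMV1}.

\begin{proposition}\label{prop:wave}
Equation~\textup{(E)} and every hyperbolic reduction not shown in
Table~\ref{tab:ten} are B\"acklund equivalent to the wave equation near each
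point of a dense open subset.
\end{proposition}

The proof splits into four cases.

\subsection{Linear equations}
After renaming the independent variables, each of them reads
\[
\Phi_{\xi t}+(c_1\xi+c_2)\Phi_{\xi\xi}+c_3\Phi_\xi+c_4=0,\qquad c_i=c_i(t).
\]
Replace~$\xi$ by a first integral $x=k(t)\xi+k_0(t)$, $k\ne0$, of the field
$\pd_t+(c_1\xi+c_2)\pd_\xi$. This gives $(k\Phi_x)_t+c_3k\Phi_x+c_4=0$. Hence
$v_{xt}=0$ for $v=ke^{\int c_3\,dt}\Phi+x\int c_4e^{\int c_3\,dt}\,dt$.

\subsection{Equations linearized by a hodograph transformation}
Consider
\[
Z(\Psi_z\Psi_{\xi\xi}-\Psi_\xi\Psi_{\xi z})=Z'\Psi_\xi^2,\qquad Z=Z(z)\neq0.
\]
The reduction $(1+Z\Phi_z)\Phi_{\xi\xi}=Z\Phi_\xi\Phi_{\xi z}+Z'\Phi_\xi^2$ takes
this form for $\Psi=\Phi+\int dz/Z$. So do the reductions
$(\varepsilon+\Phi_\xi)\Phi_{\xi z}=\Phi_z\Phi_{\xi\xi}$, $\varepsilon=0,1$, for
$Z=1$ and $\Psi=\Phi+\varepsilon\xi$. In terms of $\xi=\xi(\Psi,z)$ the equation
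is $(\xi/Z)_{\Psi z}=0$.

\subsection{Equations of Liouville type}
Put $\psi=-\ln|u|$ in~(E). In $\Phi_{xy}=2\Phi\Phi_y$ put $\psi=\ln|\Phi_y|$; the
inverse substitution is $\Phi=\psi_x/2$. In both cases $\psi_{xy}=\pm2e^\psi$,
and a rescaling of~$x$ gives $\psi_{xy}=e^\psi$. The system
\[
(\psi+v)_x=\sqrt2\,e^{(\psi-v)/2},\qquad(\psi-v)_y=\sqrt2\,e^{(\psi+v)/2}
\]
relates this equation to $v_{xy}=0$.

\subsection{Equations linearized by the Legendre transformation}\label{sec:leg}
Up to notation, there are two of them:
\[
u_{yy}-u_yu_{xx}+u_xu_{xy}=0,\qquad
u_yu_{xx}+(u_y-u_x-1)u_{xy}-u_xu_{yy}=0.
\]
Write each as $u_{yy}+(p+q)u_{xy}+pq\,u_{xx}=0$ with $p\ne q$, and set
$a=p_y+qp_x$, $b=q_y+pq_x$. For the first equation $u_x=p+q$, $u_y=-pq$. The
compatibility condition of these relations is $a+b=0$, and
\begin{equation}\label{eq:ab}
u_{yy}-u_yu_{xx}+u_xu_{xy}=-(qa+pb).
\end{equation}
For the second one $u_x=-1/\nu$, $u_y=pq/\nu$ with $\nu=(p-1)(q-1)$. The
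compatibility condition and the equation become
\[
\frac{a}{p-1}+\frac{b}{q-1}=0,\qquad\frac{qa}{p-1}+\frac{pb}{q-1}=0.
\]
So both equations cover the system $a=b=0$. Where $p_xq_x\ne0$, take $p$, $q$ as
independent variables. The system turns into $x_p=py_p$, $x_q=qy_q$, which covers
$y_{pq}=0$. This proves Proposition~\ref{prop:wave}.

\section{The L\"owner equation}\label{sec:L}

The second model is
\begin{equation}\label{eq:L}
w_{st}=w_sw_t^2,\qquad w_sw_t\neq0.
\end{equation}
It says that $q=w+1/w_t$ does not depend on~$s$. Its solutions are therefore the
one-parameter families of solutions of
\begin{equation}\label{eq:abel}
\boxed{w_t=\frac1{q(t)-w}}
\end{equation}
with arbitrary~$q(t)$. This Abel equation of the second kind is the chordal
L\"owner equation, and we use the same name for~\eqref{eq:L}.

\subsection{Transformations}

\begin{theorem}\label{thm:general}
The formulas of Table~\ref{tab:A}, together with $y=s$, make~\eqref{eq:L} a
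covering over the indicated domain of each of \textup{(A1)--(A5)}. Thus every
family $w(s,t)$ of solutions of~\eqref{eq:abel} with $w_s\ne0$ gives a solution
of each of these equations, and locally all solutions in the indicated domains
arise in this way.
\end{theorem}

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l|c}
&$x$&$u$&Domain&Rank\\\hline
(A1)&$w$&$t-w^2/2$&$(x+u_x)u_y\ne0$&0\\
(A2)&$w$&$1/w_s$&$uu_x\ne0$&1\\
(A3)&$-1/w_s$&$w$&$xu_x\ne0$&1\\
(A4)&$-1/w_s$&$w_{ss}/(2w_s)$&$xu_x\ne0$&2\\
(A5)&$-w_{ss}/(2w_s)$&$w_{ss}^2/(2w_s^2)-w_{sss}/(6w_s)$&$u_x\ne2x$&3
\end{tabular}\smallskip
\caption{General solutions of (A1)--(A5)}\label{tab:A}
\end{table}

We prove the theorem row by row.

\subsubsection{Case \textup{(A1)}}
Put $t=u+x^2/2$. The equation becomes $(t_x\pd_y-t_y\pd_x)(t_x+x)=0$. Take
$s=y$ and~$t$ as independent variables and $w=x$ as the unknown. Then $w_t=1/t_x$
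and $\pd_s=\pd_y-(t_y/t_x)\pd_x$. We obtain $(1/w_t+w)_s=0$, which
is~\eqref{eq:L}.

\subsubsection{Case \textup{(A2)}}
The equation is the compatibility condition $(1/u_x)_x+(u/u_x)_y=0$ of
\[
dt=\frac{dy-u\,dx}{u_x}.
\]
For $s=y$, $w=x$ this relation means $w_s=1/u$, $w_t=-u_x/u$. Since $u_t=u_xw_t$,
it is equivalent to $u=1/w_s$, $u_t=-uw_t^2$, that is, to~\eqref{eq:L} together
with the formula for~$u$.

\subsubsection{Case \textup{(A3)}}
In~(A2), regard $x=g(k,y)$ as a function of $k=u$ and~$y$. Then
\[
u_x=\frac1{g_k},\quad u_y=-\frac{g_y}{g_k},\quad u_{xx}=-\frac{g_{kk}}{g_k^3},
\quad u_{xy}=\frac{g_yg_{kk}-g_kg_{ky}}{g_k^3},
\]
and (A2) becomes $(1-kg_y)g_{kk}+kg_kg_{ky}-g_kg_y=0$. The change $k\mapsto-k$
gives~(A3). So the point transformation $(x,y,u)\mapsto(-u,y,x)$ takes (A2)
to~(A3).

\subsubsection{Case \textup{(A4)}}
For a function $g(x,y)$ with $xg_x\ne0$ put $u=(1+xg_y)/(2x^2g_x)$.
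Equation~(A3) for~$g$ is equivalent to $(x^2u)_x=g_y/g_x$. Solving these two
relations for the derivatives of~$g$, we get
\[
g_x=-\frac1{x^3u_x},\qquad g_y=-\frac{2u}{x^2u_x}-\frac1x.
\]
The compatibility condition of this system is
\[
\frac{u_{xy}}{x^3u_x^2}=\frac{4u}{x^3u_x}-\frac1{x^2}+\frac{2uu_{xx}}{x^2u_x^2},
\]
which is~(A4). Hence (A3) is a covering of rank one over~(A4). Finally, $g=w$ and
$x=-1/w_s$ give $-1/x=g_y+x_sg_x$, so $u=-x_s/(2x)=w_{ss}/(2w_s)$.

\subsubsection{Case \textup{(A5)}}
Write (A4) for a function $h(k,y)$ and put $\kappa=\ln|k|$. It becomes
$h_{\kappa y}=2hh_{\kappa\kappa}-h_\kappa^2+2hh_\kappa$. With $x=-h$ and~$y$ as
independent variables, this is
\begin{equation}\label{eq:kappa}
(\kappa_y-2x)\kappa_{xx}-\kappa_x\kappa_{xy}-\kappa_x+2x\kappa_x^2=0.
\end{equation}
Define~$u$ by $3u-4x^2=(2x-\kappa_y)/\kappa_x$. The left-hand side
of~\eqref{eq:kappa} then equals $3\kappa_x^2(u_x-2x-1/\kappa_x)$.
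So~\eqref{eq:kappa} and the definition of~$u$ amount to
\[
\kappa_x=\frac1{u_x-2x},\qquad\kappa_y=2x-\frac{3u-4x^2}{u_x-2x}.
\]
The compatibility condition is
\[
u_{xy}=(u_x-2x)(u_x-4x)+(4x^2-3u)(u_{xx}-2),
\]
which is~(A5). Hence (A4) is a covering of rank one over~(A5). From
$\kappa=-\ln|w_s|$ we get $2x=\kappa_s=\kappa_y+x_s\kappa_x$. Therefore
$u=(x_s+4x^2)/3$, which is the formula in the table. Theorem~\ref{thm:general} is
proved.

\begin{remark}
The solutions that stay outside the domains of Table~\ref{tab:A} on an open set
are locally $u=f(x)$ for~(A1), $u=f(y)$ for (A2)--(A4), and $u=x^2+f(y)$
for~(A5).
\end{remark}

\begin{example}
For $q=t$, Equation~\eqref{eq:abel} integrates to $t=w+1+se^w$. The corresponding
solutions of (A1)--(A4) are
\[
u=1+x-\frac{x^2}2+ye^x,\quad u=-y-e^{-x},\quad u=-\ln(x-y),\quad
u=\frac y{2x^2}-\frac1x.
\]
The solution of (A5) is $x=\tau-y\tau^2/2$, $u=\tau^2/2-y\tau^3/3$, with the
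parameter $\tau=-w_s$.
\end{example}

\subsection{Obstructions}
As coordinates on~\eqref{eq:L} we take $s$, $t$, $w_k=D_s^kw$ and $q_k=D_t^kq$,
$k\ge0$. Put $m=1/(q-w)$ and $V(F)=\sum_kD_s^k(F)\,\pd/\pd w_k$. Then
\[
D_s=\frac{\pd}{\pd s}+\sum_kw_{k+1}\frac{\pd}{\pd w_k},\qquad
D_t=\frac{\pd}{\pd t}+\sum_kq_{k+1}\frac{\pd}{\pd q_k}+V(m).
\]
For polynomials $F$, $G$ in $m,q_1,q_2,\dots$ we have
\begin{equation}\label{eq:brackets}
\begin{aligned}
\Big[D_t,\frac{\pd}{\pd q_{k+1}}\Big]&=-\frac{\pd}{\pd q_k},&
\Big[D_t,\frac{\pd}{\pd q_0}\Big]&=V(f_0),\\
[D_t,V(F)]&=V(\nabla F),&[V(F),V(G)]&=V(F\,\pd G-G\,\pd F).
\end{aligned}
\end{equation}
By the chain rule, $\det(D_s^jF_i)_{i,j<M}=w_1^{M(M-1)/2}\det(\pd^jF_i)_{i,j<M}$.
So Lemma~\ref{lem:wr} gives the following fact.
\begin{itemize}
\item[$(*)$] Any~$M$ of the fields $V(f_k)$, $V(g_k)$ have linearly independent
projections to the space of $w_0,\dots,w_{M-1}$ at the points of a dense open
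set.
\end{itemize}
Commutators of this kind are the basis of the method of characteristic Lie
algebras~\cite{LSS}. We combine them with a filtration of $1$-forms of the type
used in control theory~\cite{AMP}.

\begin{theorem}\label{thm:L}
Equation~\eqref{eq:L} is not B\"acklund equivalent to any linear hyperbolic
equation of second order.
\end{theorem}

\begin{proof}
Let~$\tE$ be a covering of rank~$n$ over~\eqref{eq:L} that also covers
\[
v_{xy}=\alpha v_x+\beta v_y+\gamma v+\delta,
\]
where the coefficients depend on $x$, $y$ only. By Lemma~\ref{lem:char}, after
interchanging $x$ and~$y$ if necessary, $D_x=gD_s$ and $D_y=hD_t$ with $gh\ne0$.
Choose~$N$ so that $x$, $y$, $v$, $g$ and the coefficients of the covering
over~\eqref{eq:L} do not depend on $w_k$, $q_k$ for $k\ge N$. Fix the integers
\[
c=2N+n+2,\qquad r=c+N+2,\qquad J=N+r+2,\qquad K>\max(J,2r).
\]

\emph{Step 1: vector fields.} Define fields on~$\tE$ by $e_0=\pd/\pd q_N$ and
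$e_{i+1}=[D_t,e_i]$. Since $e_0(x)=D_t(x)=0$, we have $e_i(x)=0$ for all~$i$.
By~\eqref{eq:brackets}, the $2r+1$ fields
\begin{equation}\label{eq:fields}
e_{N+1+k}\quad(0\le k\le r),\qquad[e_{N+1},e_{N+1+k}]\quad(1\le k\le r)
\end{equation}
project to the fields $(-1)^NV(f_k)$ and $V(g_k)$ on~\eqref{eq:L}. All the
indices in~\eqref{eq:fields} are less than~$J$.

\emph{Step 2: forms.} Put $v_k=D_x^kv$ and
$\theta_k=dv_k-v_{k+1}\,dx-D_y(v_k)\,dy$. Let~$\A$ consist of the forms
$\sum_{k<K}a_k(x,y)\theta_k$. It is a free module of rank~$K$ over functions of
$x$, $y$. Since $v_k=(gD_s)^kv$, its elements are combinations of the
differentials of the $K+c$ coordinates
\begin{equation}\label{eq:coords}
s,\ t,\ z^1,\dots,z^n,\ q_0,\dots,q_{N-1},\ w_0,\dots,w_{N+K-1}.
\end{equation}
Linearity of the equation implies that, for $\omega\in\A$,
\[
D_y\omega\equiv b(\omega)\,D_y\theta_0\pmod{\A},
\]
where $b(\omega)$ depends on $x$, $y$ only and is linear in~$\omega$. Consider the
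submodules
\[
\A_j=\{\,\omega\in\A\mid D_y\omega,\dots,D_y^j\omega\in\A\,\}.
\]
By the Leibniz rule, $\omega\mapsto b(D_y^j\omega)$ is linear on~$\A_j$ over
functions of $x$, $y$. Its kernel is~$\A_{j+1}$. So, after shrinking the
domain~$J$ times, $\A_J$ contains $K-J$ pointwise independent forms.

\emph{Step 3: pairing.} We claim that $\omega(e_i)=0$ whenever $\omega\in\A_j$
and $i\le j$. For $i=0$ this holds because $q_N$ is not among the
coordinates~\eqref{eq:coords}. The induction step follows from
\[
\omega(e_{i+1})=D_t\big(\omega(e_i)\big)-h^{-1}(D_y\omega)(e_i),\qquad
D_y\omega\in\A_{j-1}.
\]
Since the coefficients of $\omega\in\A$ depend on $x$, $y$ only, we also have
\[
d\omega=dx\wedge D_x\omega+dy\wedge D_y\omega.
\]
If $\omega\in\A_J$, then $dx$, $\omega$ and $D_y\omega$ vanish on every~$e_i$ with
$i<J$. Hence $\omega([e_i,e_l])=-d\omega(e_i,e_l)=0$ for $i,l<J$. Thus $\A_J$
annihilates all the fields~\eqref{eq:fields}.

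By~$(*)$, at some point these fields have independent projections to the space of
the coordinates~\eqref{eq:coords}. Therefore $(2r+1)+(K-J)\le K+c$, that is,
$r\le c+N+1$. This contradicts the choice of~$r$.
\end{proof}

\begin{remark}
Let $I$ be a function on~\eqref{eq:L} with $D_tI=0$. It is annihilated by
$\pd/\pd q_N$ for large~$N$ and hence, by~\eqref{eq:brackets}, by all
$\pd/\pd q_k$ and~$V(f_k)$. By~$(*)$, it depends on~$s$ only. For each of
(A1)--(A5) the characteristic field~$D_x$ is proportional to~$D_t$, so these
equations are not Darboux integrable at any order.
\end{remark}

\section{The Gibbons--Tsarev equation}\label{sec:GT}

The third model is the equation of~\cite{GT1},
\begin{equation}\label{eq:GT}
U_{YY}=U_YU_{XX}-U_XU_{XY}-1.
\end{equation}
It has the known covering (see~\cite{GT2,BBKM})
\begin{equation}\label{eq:cov}
\vartheta\equiv Q\,dW+dX+(W-U_X)\,dY=0,\qquad Q=W^2-U_XW-U_Y\ne0.
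\end{equation}
Indeed, for any function $U(X,Y)$,
\[
\vartheta\wedge d\vartheta=(U_YU_{XX}-U_XU_{XY}-U_{YY}-1)\,dX\wedge dY\wedge dW.
\]

\subsection{Transformations}\label{sec:GT-trans}
We add two potentials $B$, $C$ and obtain six functions $U,X,Y,W,B,C$. Each of
the first four, regarded as a function of the next two, satisfies one of
(G1)--(G4) up to a point transformation.

\begin{theorem}\label{thm:ladder}
Relations~\eqref{eq:B1}, \eqref{eq:B2} and~\eqref{eq:B3} below define B\"acklund
transformations of rank one
\[
\textup{(G1)}\longleftrightarrow\textup{(G2)}\longleftrightarrow
\textup{(G3)}\longleftrightarrow\textup{(G4)}.
\]
They are defined over dense open subsets and preserve hyperbolicity.
\end{theorem}

\subsubsection{Case \textup{(G1)}}
As noted in~\cite{BKMV1}, the change $X=y$, $Y=x$, $U=u+x^2/2$ takes (G1)
to~\eqref{eq:GT}.

\subsubsection{Case \textup{(G2)}}
In~\eqref{eq:cov}, regard~$X$ as a function of $Y$ and~$W$. Then $X_Y=U_X-W$ and
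$X_W=-Q\ne0$, or
\begin{equation}\label{eq:B1}
\boxed{U_X=X_Y+W,\qquad U_Y=X_W-WX_Y.}
\end{equation}
Equivalently, $dU=(X_Y^2+X_W)\,dY+(X_Y+W)X_W\,dW$. The compatibility condition is
\begin{equation}\label{eq:P}
X_{WW}=X_WX_{YY}+(W-X_Y)X_{YW}.
\end{equation}
Now put
\[
W=x,\qquad Y=y+\tfrac12x^2,\qquad X=u+2xy+\tfrac23x^3.
\]
Then $\pd_Y=\pd_y$ and $\pd_W=\pd_x-x\pd_y$, so that
\begin{gather*}
X_Y=u_y+2x,\qquad X_W=u_x+2y-xu_y,\qquad X_{YY}=u_{yy},\\
X_{YW}=u_{xy}+2-xu_{yy},\qquad X_{WW}=u_{xx}-2xu_{xy}+x^2u_{yy}-u_y-2x.
\end{gather*}
Substitution into~\eqref{eq:P} gives~(G2).

\subsubsection{Case \textup{(G3)}}
Equation~\eqref{eq:P} is the compatibility condition of
\begin{equation}\label{eq:dB}
dB=\frac{dY+(W-X_Y)\,dW}{X_W}.
\end{equation}
For $Y=Y(W,B)$ this relation reads
\begin{equation}\label{eq:B2}
\boxed{X_Y=Y_W+W,\qquad X_W=Y_B,}
\end{equation}
or $dX=(Y_B+Y_W^2+WY_W)\,dW+(Y_W+W)Y_B\,dB$. The compatibility condition is
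\begin{equation}\label{eq:R}
Y_{BB}+Y_WY_{WB}=Y_B(Y_{WW}+1).
\end{equation}
This is (G3) for $W=x$, $B=y$, $Y=u+x^2/2$.

\subsubsection{Case \textup{(G4)}}
Equation~\eqref{eq:R} is the compatibility condition of
\begin{equation}\label{eq:dC}
dC=e^B\,\frac{Y_W\,dB-dW}{Y_B}.
\end{equation}
For $W=W(B,C)$ this relation reads
\begin{equation}\label{eq:B3}
\boxed{Y_W=W_B,\qquad Y_B=-e^BW_C,}
\end{equation}
or $dY=(W_B^2-e^BW_C)\,dB+W_BW_C\,dC$. The compatibility condition is
\[
W_BW_{BC}-W_CW_{BB}=e^BW_{CC}.
\]
This is (G4) for $C=x$, $B=y$, $W=u$.

The only restriction used above is that $-Q=X_W=Y_B=-e^BW_C$ does not vanish. The
discriminants of the four equations coincide:
\[
U_X^2+4U_Y=(W-X_Y)^2+4X_W=Y_W^2+4Y_B=W_B^2-4e^BW_C.
\]
Theorem~\ref{thm:ladder} is proved.

\begin{remark}
The conservation laws~\eqref{eq:dB} and~\eqref{eq:dC} correspond to two of the
cosymmetries computed in~\cite{BKMV2}. By Theorem~\ref{thm:ladder}, any solution
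of~\eqref{eq:GT}, for instance one of those in~\cite{LM}, yields solutions of
(G2)--(G4) by integration of~\eqref{eq:cov} and two quadratures.
\end{remark}

\begin{example}
For $U=-Y^2/2$ we may take, in turn, $X=-WY-W^3/3$, $Y=e^{-B}-W^2$ and
$W=Ce^{-2B}$. The resulting solutions of (G2)--(G4) are
\[
u=-3xy-\tfrac32x^3,\qquad u=e^{-y}-\tfrac32x^2,\qquad u=xe^{-2y}.
\]
\end{example}

\subsection{Obstructions}
In the hyperbolic domain write $U_X=p+q$, $U_Y=-pq$ with $p\ne q$. The
characteristic fields are
\[
D_+=D_Y+qD_X,\qquad D_-=D_Y+pD_X.
\]
By the computation~\eqref{eq:ab}, Equation~\eqref{eq:GT} takes the familiar form
(cf.~\cite{BBKM})
\[
D_+p=\frac1{q-p},\qquad D_-q=\frac1{p-q}.
\]
Hence $[D_+,D_-]=\mu(D_+-D_-)$ with $\mu=2/(q-p)^2$.

Put $q_k=D_+^kq$. In the coordinates $X$, $Y$, $U$, $D_X^kp$, $D_X^kq$, the
function~$q_k$ equals $(q-p)^kD_X^kq$ plus terms of lower order. So $q_k$ has
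order $k+1$, and $dp,dq_0,dq_1,\dots$ are independent at every point.

Write $\lambda$ for~$W$ in~\eqref{eq:cov}. The lifts of~$D_\pm$ to this covering
are
\[
L_+=D_++\frac1{q-\lambda}\frac{\pd}{\pd\lambda},\qquad
L_-=D_-+\frac1{p-\lambda}\frac{\pd}{\pd\lambda}.
\]
Since the lifts of $D_X$ and $D_Y$ commute,
\begin{equation}\label{eq:LL}
[L_+,L_-]=\mu(L_+-L_-).
\end{equation}
In~\cite{BKMV2,BBKM}, conservation laws are obtained by expanding a first
integral of such a covering at $\lambda=\infty$. We expand at the singular point
$\lambda=p$ instead. A characteristic integral will then produce more independent
functions than a covering of finite rank can carry.

\begin{theorem}\label{thm:GT}
Let~$r$ be a function on a covering of finite rank over the hyperbolic domain
of~\eqref{eq:GT}. If $D_+r=0$, then $D_-r=0$, and conversely. Consequently,
\eqref{eq:GT} is not B\"acklund equivalent to any equation of the form
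$v_{ab}=F(a,b,v,v_a,v_b)$.
\end{theorem}

\begin{proof}
Let~$n$ be the rank. By the symmetry $p\leftrightarrow q$, it suffices to exclude
the case where $D_+r=0$ and $D_-r$ vanishes nowhere. Put
\[
\zeta=\lambda-p,\qquad m=\frac1{q-\lambda}=\frac1{q-p-\zeta}.
\]
We work with formal series in~$\zeta$ whose coefficients are functions or forms
on the covering. The operators $D_\pm$ and~$d$ are taken at fixed~$\lambda$. Thus
\[
L_+\zeta=m-\frac1{q-p}=O(\zeta),\qquad L_-\zeta=-\frac1\zeta-D_-p,\qquad
d\zeta=-dp.
\]

\emph{Step 1: a formal first integral.} For $R=\sum_{j\ge0}\rho_j\zeta^j$, the
equation $L_-R=0$ means
\begin{equation}\label{eq:rec}
\rho_1=0,\qquad(j+2)\rho_{j+2}=D_-\rho_j-(j+1)(D_-p)\rho_{j+1},\quad j\ge0.
\end{equation}
Let~$R$ be the solution with $\rho_0=r$. Then $\rho_2=D_-r/2\ne0$. Let $k_0\ge2$
bound the orders of~$r$ and of the coefficients of the covering. By induction,
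\eqref{eq:rec} shows that $\rho_j$ has order at most $k_0+j/2$.

The power series $S=L_+R$ has the constant term $D_+r=0$. By~\eqref{eq:LL}, it
satisfies $L_-S+\mu S=0$. Its coefficients therefore obey~\eqref{eq:rec} with
$D_-+\mu$ in place of the operator~$D_-$ acting on~$\rho_j$, and so they all
vanish. Thus the series $P=R-r=\rho_2\zeta^2+\cdots$ satisfies $L_+P=0$.

\emph{Step 2: a series of $1$-forms.} Put
\[
\varphi=\frac{dP}{P_\lambda}
=\frac{\sum_{j\ge2}\zeta^j\,d\rho_j}{\sum_{j\ge2}j\rho_j\zeta^{j-1}}-dp
=\sum_{j\ge0}\varphi_j\zeta^j.
\]
Here $\varphi_0=-dp$, and $\varphi_j$ is a combination of
$d\rho_2,\dots,d\rho_{j+1}$ for $j\ge1$. Applying $d$ and $\pd/\pd\lambda$ to
$D_+P+mP_\lambda=0$, we get
\[
L_+(dP)=m^2P_\lambda\,dq,\qquad L_+(P_\lambda)=-m^2P_\lambda.
\]
On polynomials in $m,q_1,q_2,\dots$, the operator $L_+-m^2$ coincides with the
operator~$\nabla$ of Section~\ref{sec:prelim}, and we denote it by the same
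symbol. The last two identities give
\[
\nabla\varphi=f_0\,dq.
\]

Fix~$M$ and consider functionals $c\big(\sum F_j\zeta^j\big)=\sum_{j<M}c_jF_j$
with smooth coefficients~$c_j$. Since $L_+\zeta=O(\zeta)$, the operator~$\nabla$
preserves divisibility by~$\zeta^M$. Hence
\[
c'(F)=D_+\big(c(F)\big)-c(\nabla F)
\]
is a functional of the same kind, and
\begin{equation}\label{eq:derived}
D_+\big(c(\varphi)\big)=c'(\varphi)+c(f_0)\,dq_0.
\end{equation}

\emph{Step 3: independence.} We claim that every relation
\begin{equation}\label{eq:rel}
c(\varphi)+\sum_{i=0}^lb_i\,dq_i=0
\end{equation}
with smooth coefficients on an open set is trivial.

Suppose that $b_l\ne0$ at some point. By~\eqref{eq:derived}, applying~$D_+$
to~\eqref{eq:rel} gives a relation of the same kind with the last term
$b_l\,dq_{l+1}$. In this way we obtain $M+1$ relations with the last terms
$b_l\,dq_l,\dots,b_l\,dq_{l+M}$. At the chosen point, some nontrivial linear
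combination of them does not contain $\varphi_0,\dots,\varphi_{M-1}$. This
contradicts the independence of the~$dq_i$. So all~$b_i$ vanish in every
relation~\eqref{eq:rel}.

Now let $c(\varphi)=0$. By~\eqref{eq:derived} and what has just been proved,
$c(f_0)=0$ and $c'(\varphi)=0$. Since $c(f_{k+1})=D_+\big(c(f_k)\big)-c'(f_k)$,
induction on~$k$ shows that every~$c$ with $c(\varphi)=0$ annihilates all
the~$f_k$. This means that
\[
\sum_{j<M}\frac{c_j}{j!}\,\pd^jf_k\Big|_{m=1/(q-p)}=0,\qquad k\ge0.
\]
The functions $q-p,q_1,q_2,\dots$ are independent. So, by Lemma~\ref{lem:wr}, the
first~$M$ of these equations have a nonzero determinant on a dense set. Hence
$c=0$, and the claim follows.

\emph{Step 4: counting.} The $3k$ forms
\[
\varphi_0,\dots,\varphi_{2k-1},\qquad dq_0,\dots,dq_{k-1}
\]
are combinations of the differentials of the coordinates of order at most
$k_0+k$. There are only $2(k_0+k)+n+3$ such coordinates. For $k>2k_0+n+3$ the
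forms are therefore dependent at every point. Near a point where their rank is
maximal, they satisfy a nontrivial relation with smooth coefficients. This
contradicts Step~3 with $M=2k$ and proves the first statement.

Finally, suppose that a covering over~\eqref{eq:GT} also covers $v_{ab}=F$. By
Lemma~\ref{lem:char}, it lies over the hyperbolic domain, and we may assume that
$D_b$, $D_a$ are proportional to $D_+$, $D_-$, respectively. Then $D_+a=0$ and
$D_-a\ne0$, which is impossible.
\end{proof}

\section{Summary of results}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:wave} and Theorems~\ref{thm:general}
and~\ref{thm:ladder}, each reduction is equivalent to its model near every point
of a dense open subset.

Within one class the transformations can be composed. For the second and third
classes this is clear from Theorems~\ref{thm:general} and~\ref{thm:ladder}. For
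the first class, note that any two nonempty open subsets of the wave equation can
be made to meet by a translation and the addition of a polynomial solution.

Coverings are open maps, so any B\"acklund transformation can be restricted to
lie over the dense subsets above. An equivalence between reductions of different
classes would thus give an equivalence between their models. But the wave
equation is not equivalent to~\eqref{eq:L} by Theorem~\ref{thm:L}, and neither of
them is equivalent to~\eqref{eq:GT} by Theorem~\ref{thm:GT}. In the same way,
these two theorems exclude an equivalence between a reduction of the last two
classes and a linear hyperbolic equation.
\end{proof}

The classification is collected in Table~\ref{tab:summary}.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}\hline
Model&Reductions&Comments\\\hline
$v_{xy}=0$&(E) and all hyperbolic&Linearizable\\
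&ones outside Table~\ref{tab:ten}&\\\hline
$w_{st}=w_sw_t^2$&(A1)--(A5)&Solved through the Abel equation~\eqref{eq:abel};\\
&&not equivalent to a linear hyperbolic equation\\\hline
Gibbons--Tsarev&(G1)--(G4)&Not equivalent to any equation\\
&&$v_{xy}=F(x,y,v,v_x,v_y)$\\\hline
\end{tabular}\smallskip
\caption{B\"acklund classes of the reductions}\label{tab:summary}
\end{table}

\end{document}
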